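\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
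\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}

\title{Log-canonical boundaries on varieties admitting an endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B05, 14E30, 14J40}
\keywords{endomorphism, non-lc locus, singularities of lc type}

\begin{document}

\begin{abstract}
Let $X$ be a normal complex variety and $f\colon X\to X$ a finite surjective morphism. We make no assumption on the canonical divisor, the singular locus or the dynamics. We prove that every irreducible component of the locus where $X$ has no log-canonical boundary is totally invariant under an iterate of $f$, and that $f$ is \'etale at its generic point. When $K_X$ is $\Q$-Cartier this is a theorem of Broustet and H\"oring. One step of the proof shows that a log-canonical boundary with countably many components can be replaced by a finite one in the same numerical class.
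\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main result}

Let $X$ be a normal complex variety. By an endomorphism of $X$ we mean a finite surjective morphism $f\colon X\to X$ of degree at least two. Such a map forces the singularities of $X$ to be mild. This goes back to Wahl \cite{Wah90} for surfaces, and to Boucksom, de Fernex and Favre \cite{BdFF12} and Fulger \cite{Ful13} for isolated singularities. In general one has to allow exceptions, because the product of any variety with an elliptic curve has endomorphisms. Broustet and H\"oring showed that the non-lc locus always behaves as it does in such a product.

\begin{theorem}\label{thmBH} \cite[Thm.1.2]{BH14}
Let $f$ be an endomorphism of a normal variety $X$ whose canonical divisor is $\Q$-Cartier. After replacing $f$ by an iterate, each irreducible component $Z$ of $\Nlc(X)$ is totally invariant, does not lie in the ramification divisor, and satisfies $\deg(f|_Z)=\deg(f)$.
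\end{theorem}

The hypothesis on $K_X$ is a real restriction. For instance, cones over the product of $\mathbb P^1$ with an elliptic curve can have endomorphisms and are not $\Q$-Gorenstein \cite{Zha15}. To apply the minimal model program to such a variety one needs a boundary. We say that $X$ is \emph{of lc type} at $x$ if, near $x$, there is an effective $\Q$-divisor $\Gamma$ such that $K_X+\Gamma$ is $\Q$-Cartier and $(X,\Gamma)$ is log-canonical. The points where this fails form a closed set $\Nlc^*(X)$. It equals $\Nlc(X)$ if $K_X$ is $\Q$-Cartier. Our main result removes the hypothesis from Theorem \ref{thmBH}.

\begin{theorem}\label{thmmain}
Let $f$ be an endomorphism of an arbitrary normal variety $X$, and let $Z$ be an irreducible component of $\Nlc^*(X)$.

Then $f$ is \'etale at the generic point of $Z$. After replacing $f$ by an iterate we have
$$
f^{-1}(Z)=Z \qquad\text{and}\qquad \deg(f|_Z)=\deg(f).
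$$
\end{theorem}

Products with an elliptic curve show that the singularity transversal to $Z$ can be arbitrarily bad. Cones over abelian varieties show that lc type cannot be replaced by klt type.

Broustet and H\"oring conjectured a different extension of their theorem, in terms of the log-canonical model \cite[Conj.1.5]{BH14}. Yoshikawa \cite{Yos18} settled it by proving the analogue of Theorem \ref{thmBH} for valuative log-canonical singularities. That condition is strictly weaker than lc type and does not provide a boundary, cf. \cite[Sect.4.1]{Yos18}. Zhang \cite{Zha15} asked for a boundary in the case of isolated singularities. More recently Yoshikawa \cite{Yos26} constructed log Calabi--Yau boundaries on projective varieties with an int-amplified endomorphism, assuming that they are $\Q$-Gorenstein or of klt type. In Theorem \ref{thmmain} the singularities need not be isolated and $f$ need not be amplified in any sense.

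Recall that the $k$-th dynamical degree of an endomorphism of a projective variety is $\lambda_k(f)=\lim_n \big(((f^n)^*H)^k\cdot H^{\dim X-k}\big)^{1/n}$, where $H$ is ample.

\begin{corollary}\label{cormain}
Let $f$ be an endomorphism of a normal variety $X$.
\begin{enumerate}
\item[a)] If $x$ is a closed fixed point at which the differential of $f$ is nilpotent, then $X$ is of lc type at $x$.
\item[b)] If $X$ is projective and $\Nlc^*(X)$ has a component of dimension $k$, then $\lambda_k(f)\geq\deg(f)$. In particular $\Nlc^*(X)$ is empty if $f$ is polarised.
\end{enumerate}
\end{corollary}

\subsection{Technique and generalisations}

The proof works for pairs. Let $\Delta$ be a boundary, that is, a $\Q$-divisor with coefficients in $[0,1]$. We define lc type and $\Nlc^*(X,\Delta)$ as above, using the pairs $(X,\Delta+\Gamma)$. If $R$ is the ramification divisor of $f$, we set $R_\Delta:=R+\Delta-f^*\Delta$. This divisor is effective when $\Delta$ is reduced and totally invariant, so the next statement contains \cite[Thm.1.4]{BH14}.

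\begin{theorem}\label{thmpair}
Let $f$ be an endomorphism of a normal variety $X$, and let $\Delta$ be a boundary with $R_\Delta\geq0$. Then the conclusion of Theorem \ref{thmmain} holds for every irreducible component $Z$ of $\Nlc^*(X,\Delta)$, and $Z\not\subset\supp R_\Delta$.
\end{theorem}

It follows from a local statement.

\begin{theorem}\label{thmlocal}
Let $X$ be the spectrum of a normal local domain essentially of finite type over $\C$. Let $f\colon X\to X$ be a finite surjective $\C$-morphism which is not \'etale, and let $\Delta$ be a boundary with $R_\Delta\geq 0$.

If $(X,\Delta)$ is of lc type outside the closed point, then it is of lc type.
\end{theorem}

Set $\tau:=f_*/\deg(f)$. The series $\sum_{k\geq1}\tau^kR_\Delta$ is a natural candidate for a boundary, but it has two defects.

The first is that it is infinite. This series, the correction of its partial sums subject to linear conditions, and the use of Xu's theorem \cite{Xu20} and inversion of adjunction to control them all appear in \cite{Yos26}; see also \cite{LM26}. Yoshikawa uses the amplification to construct equivariant birational models. We have no such models. Instead we prove the following statement, which involves no endomorphism.

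\begin{theorem}\label{thmseries}
Let $Y$ be $\Q$-factorial, klt and projective over the spectrum $T$ of a local ring essentially of finite type over $\C$. Let $B=\sum_{k\geq1}b_kB_k$ be a series of effective $\Q$-divisors with real coefficients $b_k\geq0$. Suppose that it converges absolutely in $N^1(Y/T)_\R$ and that all its partial sums are log-canonical.

Then there is a finite sum $B'=\sum c_kB_k$ with $c_k\geq0$ such that $B'\equiv_TB$ and $(Y,B')$ is log-canonical.
\end{theorem}

The second defect is that the series does not see the directions in which $f$ is invertible. We separate these directions by a Fitting decomposition of the completed local ring, which gives an equidimensional morphism onto a germ with an automorphism. The $f$-invariant part of $K_X+\Delta$ descends to this germ. This allows us to carry a boundary from the punctured spectrum to the closed point.

\section{Notation and basic results}

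We work over $\C$ and use the terminology of \cite{KM98}. Apart from the complete local rings of Section \ref{sectlocal}, our ambient schemes are integral, separated and essentially of finite type over $\C$. We write $N$ for the transcendence degree of the function field. Results on varieties are applied to such schemes by spreading out.

A divisorial valuation on $X$ is a positive multiple of $\ord_E$, where $E$ is a prime divisor over $X$. We identify a nonzero ideal $\fa$ with the function $v\mapsto v(\fa)$, and write $I_F$ for the ideal of a closed set $F$. A general element of a module is a general $\C$-linear combination of a finite set of generators. The letter $C$ denotes various constants.

\subsection{Singularities of pairs}

Let $X$ be normal, and let $B$ be an $\R$-divisor, not necessarily effective, with $K_X+B$ $\R$-Cartier. We denote by $A(B;v)$ the log-discrepancy of $(X,B)$ at $v$, and set $A_X:=A(0;\cdot)$. The pair is lc if $A(B;\cdot)\geq0$. If it is lc outside a closed set $F$, a log-resolution shows that
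\begin{equation}\label{lower}
A(B;v)\geq -C\,v(I_F)\qquad\text{for all } v.
\end{equation}
For a rational $N$-form $\omega$ set $\wt_\omega(c\ord_E):=c(1+\ord_E\omega)$. If $K_X=\dv\omega$, then $A(B;v)=\wt_\omega(v)-v(K_X+B)$.

If $X$ is affine and $L$ is a $\Q$-divisor with $mL$ integral, we set
$$
|L|_m:=\{L+\tfrac1m\dv g \mid 0\neq g\in\cO_X(mL)\}.
$$

\begin{remark}\label{remtype}
Let $\Delta$ be a boundary and $K:=K_X+\Delta$. The maximum of $A(\Delta+\Gamma;v)$ over $\Gamma\in|-K|_m$ is
$$
a_m(v):=\wt_\omega(v)-\tfrac1m v(\cO_X(-mK)),
$$
and $a_m\leq a_{lm}$ for all $l\geq1$. By Bertini's theorem on a log-resolution, a general $\Gamma\in|-K|_m$ gives an lc pair wherever $a_m\geq0$. So $(X,\Delta)$ is of lc type at $x$ if and only if $a_m\geq0$ on $\Spec\cO_{X,x}$ for some $m$.
\end{remark}

We collect the results from the minimal model program that we use.

\begin{theorem}\label{thmMMP}\
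\begin{enumerate}
\item[a)] \cite[Thm.1.2]{BCHM10} Every normal quasi-projective $Y$ has a terminal model, that is, a projective birational morphism $Y'\to Y$ with $Y'$ terminal and $\Q$-factorial and $K_{Y'}$ nef over $Y$. By the negativity lemma, the crepant pull-back to $Y'$ of an effective pair is effective.
\item[b)] \cite[Cor.1.3.2, 1.4.3]{BCHM10} Let $(Y,\Psi)$ be klt with $\Psi\geq0$. Any finite set of exceptional divisors of log-discrepancy $<1$ is the set of exceptional divisors of a projective birational morphism $Y'\to Y$ with $Y'$ $\Q$-factorial. Every divisor on $Y'$ has a finitely generated section algebra over $Y$.
\item[c)] \cite[Thm.1.1]{HMX14} There is an $\eps_N>0$ such that, if $Y$ is $\Q$-factorial, $F$ is a reduced divisor and $(Y,(1-\eps_N)F)$ is lc, then $(Y,F)$ is lc.
\item[d)] \cite[Thm.9.1]{Fuj11} The lc centres of an effective lc pair are seminormal.
\item[e)] \cite{Kaw07} An effective pair in which a prime divisor $F$ has coefficient one is lc near $F$ if and only if the pair induced on the normalisation of $F$ is lc.
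\item[f)] \cite[Thm.1.1]{Xu20} On a klt local scheme, a finite log-canonical threshold of a graded sequence of $\fm$-primary ideals is computed by a quasi-monomial valuation.
\item[g)] \cite[Cor.1.6]{HX16} If $(Y,B)$ is an effective lc $\Q$-pair, projective over $T$, and $K_Y+B\equiv_T0$, then $K_Y+B\sim_{\Q,T}0$.
\end{enumerate}
\end{theorem}

For f) at a non-closed point of a variety, view the point as a closed point over a field $\C(t_1,\dots,t_s)$ and extend scalars to the algebraic closure.

\begin{lemma}\label{lemdegree}
Let $Y'$ be regular and projective over a local scheme $T$. Suppose that the reduced closed fibre $\bigcup Y'_i$ is either $Y'$ or an snc divisor. Then there is a linear form $\deg$ on $N^1(Y'/T)_\R$ such that every effective divisor $D$ containing no $Y'_i$ satisfies
$$
\|D\|\leq C\deg D\qquad\text{and}\qquad v(D)\leq A_{Y'}(v)\deg D \quad\text{for all } v.
$$
Here $\|\cdot\|$ is a norm on $N^1(Y'/T)_\R$.
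\end{lemma}

\begin{proof}
Take the sum of the degrees of the $D|_{Y'_i}$ with respect to a very ample divisor. These restrictions are effective, so their degrees bound their classes, which determine the class of $D$. The degrees also bound the multiplicity of $D$ at every closed point. This gives the second inequality.
\end{proof}

\subsection{Logarithmic ramification formula}

For the rest of this section $X$ is normal, $f\colon X\to X$ is finite and surjective of degree $d$, and $\Delta$ is a boundary with $R_\Delta\geq0$. The corresponding divisor for $f^p$ is $\sum_{j<p}(f^j)^*R_\Delta$, so it is effective too. We write $K_X=\dv\omega$ and $K:=K_X+\Delta$.

Let $\varphi=f^*$ act on the function field, and set $f_*w:=w\circ\varphi$. The operator $\tau=f_*/d$ on Weil divisors satisfies $\tau f^*=\mathrm{id}$. We let it act on functions of a divisorial valuation by
$$
\tau\psi(v):=\sum_{f_*w=v}\frac{d_w}{d}\,\psi(w),
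$$
where the $d_w$ are the local degrees, so that $\sum d_w=d$. Then $\tau(\psi\circ f_*)=\psi$. If $D$ is $\Q$-principal, the formula for the valuation of a norm says that $\tau$ sends the function $w\mapsto w(D)$ to $v\mapsto v(\tau D)$.

Write $f^*\omega=J\omega$. The ramification formula \cite[Prop.5.20]{KM98} gives
\begin{equation}\label{ramif}
\dv J=f^*K+R_\Delta-K,\qquad \wt_\omega(f_*w)=\wt_\omega(w)+w(J).
\end{equation}
For a $\Q$-divisor $D$ we set
$$
D_n:=\sum_{k=1}^n\tau^kR_\Delta+\tau^nD.
$$
Applying $\tau+\dots+\tau^n$ to \eqref{ramif} we obtain
\begin{equation}\label{telescope}
K+D_n=\tau^n(K+D)+\Pi_n,\qquad v(\Pi_n)=\wt_\omega(v)-\tau^n\wt_\omega(v),
\end{equation}
where $\Pi_n:=\sum_{k=1}^n\tau^k\dv J$ is $\Q$-principal. In particular
\begin{equation}\label{average}
A(\Delta+D_n;\cdot)=\tau^nA(\Delta+D;\cdot)\qquad\text{if } K+D\sim_\Q0.
\end{equation}

\subsection{Neutral points and the $\Nlc^*$-locus}

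\begin{definition}
A point $z\in X$ is \emph{neutral} if, for some $p\geq1$, we have $f^{-p}(z)=\{z\}$ and $f^p$ is \'etale at $z$.
\end{definition}

The generic point is neutral. Since $X$ is normal, the residue degrees in a fibre of $f$ add up to at most $d$, with equality if and only if $f$ is \'etale along the fibre. Hence $z$ is neutral if and only if it is periodic and $f$ has residue degree $d$ at each point of its orbit. The orbit is then totally invariant and consists of neutral points.

\begin{remark}\label{reminv}
Let $F$ be a closed set with $f^{-1}(F)\subset F$. The chain $f^{-n}(F)$ is stationary and $f$ is surjective, so $f^{-1}(F)=F$. The preimages of generic points of $F$ are generic points of $F$, so $f$ permutes these points. By going-down, every component of $F$ is totally invariant under an iterate. This remark and the definition of neutral points apply to finite surjective self-maps of any normal Noetherian integral scheme.
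\end{remark}

\begin{lemma}\label{lemavoid}
The support of $\tau^kR_\Delta$ contains no neutral point, for any $k\geq0$.
\end{lemma}

\begin{proof}
By total invariance we may assume $k=0$. Near a neutral point $z$ we have $0\leq R_\Delta\leq\Delta-(f^p)^*\Delta$. The last divisor has multiplicity zero at $z$, because \'etale maps preserve multiplicities.
\end{proof}

\begin{lemma}\label{leminv}
We have $f^{-1}(\Nlc^*(X,\Delta))=\Nlc^*(X,\Delta)$.
\end{lemma}

\begin{proof}
Let $v=f_*w$, and work over an affine neighbourhood of the centre of $v$. Choose $g\in\cO_X(-mK)$ with $w(g)$ minimal. By \eqref{ramif} we have $\dv(gJ^m)\geq mf^*K$. So the $j$-th coefficient $e_j$ of the characteristic polynomial of $gJ^m$ with respect to $\varphi$ lies in $\cO_X(-jmK)$. For some $j\leq d$ we have $v(e_j)\leq j\,w(gJ^m)$. Hence $a_{d!m}(v)\geq a_m(w)$ by \eqref{ramif}.

By going-down, every valuation on $\Spec\cO_{X,f(x)}$ has a preimage on $\Spec\cO_{X,x}$. Thus lc type at $x$ implies lc type at $f(x)$ by Remark \ref{remtype}. We conclude by Remark \ref{reminv}.
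\end{proof}

\section{Boundaries with infinitely many components}

Let $Y\to T$ and $\sum b_kB_k$ be as in Theorem \ref{thmseries}. Set $B_{\leq n}:=\sum_{k\leq n}b_kB_k$ and
$$
A_b(v):=A_Y(v)-\sum_kb_kv(B_k).
$$
This function is non-negative on divisorial and on quasi-monomial valuations.

\begin{definition}
An \emph{approximation} is a sequence of finitely supported families $c^{(n)}=(c^{(n)}_k)_k$ with $0\leq c^{(n)}_k\leq2b_k$ and $\lim_nc^{(n)}_k=b_k$ for all $k$. A \emph{constraint} is a family $(u_k)$ in a finite-dimensional real vector space with $\sum b_k\|u_k\|<\infty$. An approximation \emph{satisfies} it if $\sum_kc^{(n)}_ku_k=\sum_kb_ku_k$ for all $n$.
\end{definition}

Finitely many constraints can be combined into one. Every constraint is satisfied by some approximation. Indeed, among the $u_k$ with $b_k>0$ choose finitely many that span the others, truncate the series at a large index, and absorb the tail into the coefficients of the chosen terms. The numerical classes of the $B_k$ form a constraint, so Theorem \ref{thmseries} follows from the next result.

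\begin{theorem}\label{thmconstraint}
There is a constraint such that, for every approximation satisfying it, the pair $(Y,\sum_kc^{(n)}_kB_k)$ is lc for $n\gg0$.
\end{theorem}

The extraction in Step 4 below follows an idea of Li and Xu \cite{LX18}.

\begin{proof}
We argue by induction on $N$. The case $N=0$ is trivial.

{\em Step 1. A quasi-monomial lc place.}
Take a log-resolution $Y'\to Y$ as in Lemma \ref{lemdegree}. Since $A_b\geq0$, the coefficients of the $b_kB_k$ along the divisors $Y'_i$ are summable. Apply the lemma to the remaining part of the pull-back of $B_k$. As $Y$ is klt we have $A_{Y'}\leq CA_Y$, so we obtain numbers $\eta_k$ with
\begin{equation}\label{normal}
v(B_k)\leq\eta_kA_Y(v)\quad\text{for all } v,\qquad\sum b_k\eta_k<\infty.
\end{equation}

Let $\mathcal N_\delta$ be the closure of the union of the centres of the divisorial valuations with $A_b<\delta A_Y$. For small $\delta>0$ it is a fixed closed set $\mathcal N$. For any approximation we have $\sum_k|c_k^{(n)}-b_k|\eta_k\to0$, so the pairs are lc outside $\mathcal N$ for $n\gg0$. It remains to find, for each component $Z$ of $\mathcal N$, a constraint that makes them lc along $Z$.

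Let $(\cO,\fm)$ be the local ring of $Y$ at the generic point of $Z$. If $\delta$ is small and $\sum_{k>n}b_k\eta_k<\delta$, the non-lc locus of $(Y,\frac1{1-2\delta}B_{\leq n})$ lies between $\mathcal N_\delta$ and $\mathcal N_{2\delta}$. So it equals $\mathcal N$. Letting $\delta\to0$ we find divisorial valuations $v_j$ centred at $\fm$ with $A_Y(v_j)=1$ and $A_b(v_j)\to0$. For one fixed choice of $(\delta,n)$ we have $\liminf v_j(B_{\leq n})\geq1-\delta$, so $\liminf v_j(\fm)>0$ by \eqref{lower}.

For $0\neq g\in\cO$ the sequence $v_j(g)$ is bounded. The limit along an ultrafilter is a valuation $v_\infty$ centred at $\fm$, and $\sum b_kv_\infty(B_k)=1$ by \eqref{normal}. Testing with the $v_j$ shows that $\fa_l:=\{v_\infty\geq l\}$ has log-canonical threshold at most $1/l$. By Theorem \ref{thmMMP} f) there is a quasi-monomial valuation $v$ with $A_Y(v)\leq1$ and $v(\fa_l)\geq l$ for all $l$. Then $v\geq v_\infty$ on $\cO$. Thus $v$ has centre $Z$ and $A_b(v)=0$.

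{\em Step 2. Nearby monomial valuations.}
There is a log-resolution $\mu\colon Y_0\to Y$, with an snc divisor containing the exceptional locus, such that $v$ is monomial along a stratum $V_0\subset E_1\cap\dots\cap E_\rho$ with $\Q$-linearly independent weights $\alpha\in\R^\rho_{>0}$ \cite[Sect.3]{JM12}. The residue field of $v$ is $\C(V_0)$.

Let $v_\beta$ be the monomial valuation with weights $\beta$, and write $A_Y(v_\beta)=a\cdot\beta$. There is a unique $m_k\in\Q_{\geq0}^\rho$ with $v(B_k)=m_k\cdot\alpha$. We have $v_\beta(B_k)\leq m_k\cdot\beta$, with equality on a neighbourhood of $\alpha$ that depends on $k$. Since $\sum b_km_k\cdot\alpha<\infty$, the family $(m_k)$ is a constraint.

By monotonicity and homogeneity in $\beta$ we have $|v_\beta(B_k)-v(B_k)|\leq C\|\beta-\alpha\|v(B_k)$. By dominated convergence, $\beta\mapsto A_b(v_\beta)$ is differentiable at $\alpha$. It has a minimum there, so its gradient vanishes:
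\begin{equation}\label{gradient}
\sum b_km_k=a.
\end{equation}
By homogeneity it follows that
\begin{equation}\label{small}
A_b(v_\beta)\to0\quad\text{when $\beta\to\infty$ at bounded distance from the ray } \R_{>0}\alpha.
\end{equation}

{\em Step 3. Adjunction along $v$.}
Let $x_i$ be equations of the $E_i$ at the generic point of $V_0$. Let $z_1,\dots,z_{N-\rho}$ be functions whose restrictions $\bar z_j$ form a transcendence basis of $\C(V_0)$. On all models of $Y$ and of $V_0$ we use the canonical divisors of the forms
$$
\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_\rho}{x_\rho}\wedge dz\qquad\text{and}\qquad d\bar z,
$$
where $dz=dz_1\wedge\dots\wedge dz_{N-\rho}$.

Let $D$ be a Cartier divisor on a model of $Y$, with $v(D)=m\cdot\alpha$. As $g$ runs over the local equations of $D$, the residue classes of the $gx^{-m}$ define a Cartier divisor $\ini(D)$ on the centre of $v$, and by pull-back on all higher models of $V_0$. Its class is the restriction of the class of $D$. The map $\ini$ is linear and compatible with pull-backs, and we extend it to $\Q$-Cartier divisors.

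Let $c$ be either $b$ or a finitely supported family with $\sum c_km_k=a$. On any normal model $V$ of $V_0$ mapping to $Y$ we define $\Theta(c)$ by
$$
K_V+\Theta(c)=\ini(K_Y)+\sum c_k\ini(B_k).
$$
For $c=b$ the convergence is checked below. Since $\sum c_km_k=a$, on $V_0$ we have
\begin{equation}\label{theta0}
\Theta(c)=-K'|_{V_0}+\sum c_kC^0_k,\qquad C^0_k:=\ini\Big(\mu^*B_k-\sum_im_{k,i}E_i\Big),
\end{equation}
where $K'$ is $K_{Y_0/Y}$ with the components $E_i$ removed. The divisor $C_k^0$ is cut out by the coefficient of the leading monomial of an equation of $B_k$, so it is effective.

Let $G$ be a prime divisor over $V_0$. Blowing up away from the generic point of $V_0$, we may assume that $G$ is a component of $V_0\cap E_0$, where $E_0$ is another component of the snc divisor. Let $v_t$ be monomial along $G$ with weights $(\alpha,t)$. Then $v_t(B_k)\geq v(B_k)$ for all $k$, and $v_t(B_k)=v(B_k)+t\ord_GC^0_k$ when $t$ is small enough in terms of $k$. From $A_b(v_t)\geq0=A_b(v)$ we get
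$$
\sum b_k\ord_GC^0_k\leq A_Y(E_0).
$$
Together with \eqref{theta0} this shows that for every $G$
\begin{equation}\label{sublc}
\sum b_k|\ord_G\ini(B_k)|<\infty\qquad\text{and}\qquad\ord_G\Theta(b)\leq1.
\end{equation}

{\em Step 4. A model on which $\Theta(b)$ is effective.}
Fix $0<\eps<\min(\eps_N,\frac1{2\rho})$. By \eqref{small} there are linearly independent primitive vectors $\beta_1,\dots,\beta_\rho\in\Z^\rho_{>0}$ with
$$
\alpha=\sum\lambda_i\beta_i,\qquad\lambda_i>0,\qquad A_b(v_{\beta_i})<\eps.
$$
To find them, translate a fixed large simplex around $0\in\alpha^\perp$ far along the ray, round its vertices to lattice points, and make these primitive. Write $v_{\beta_i}=\ord_{F_i}$ and $F:=\sum F_i$.

Take a projective toroidal modification of $Y_0$ whose fan contains the cone spanned by the $\beta_i$. Remove from it the divisors that are exceptional over $Y$ and different from the $F_i$. The resulting open set $U$ contains the generic point of the centre of $v$.

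For $n$ large and $\delta$ small, $\Psi:=(1-\delta)B_{\leq n}$ is klt and $A(\Psi;F_i)<\eps$. By Theorem \ref{thmMMP} b) there is a model extracting exactly the exceptional $F_i$. It is isomorphic to $U$ in codimension one, so a relatively ample divisor on $U$ has a finitely generated section algebra over $Y$. The Proj of this algebra contains $U$ as an open set and has no further prime divisors. The crepant pull-back of $\Psi$ to it is effective and klt.

Let $Y_1$ be a small $\Q$-factorialisation of this Proj, and let $\pi\colon Y_1\to Y$ be the natural morphism. Then $Y_1$ agrees with $U$ at the generic point of the centre of $v$. By Theorem \ref{thmMMP} c) the pair $(Y_1,F)$ is lc. The centre of $v$ is one of its lc centres; let $V_1$ be its normalisation.

Set $m'_{k,i}:=m_k\cdot\beta_i-v_{\beta_i}(B_k)\geq0$ and $|m'_k|:=\sum_im'_{k,i}$. By \eqref{gradient} we have
\begin{equation}\label{half}
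\sum_kb_k|m'_k|=\sum_iA_b(v_{\beta_i})<\tfrac12.
\end{equation}
Let $B'_k$ be $\pi^*B_k$ with the components $F_i$ removed. As in \eqref{theta0}, on $V_1$ we have $\Theta(b)=\Delta_1+\sum b_kC^1_k$, where
$$
K_{V_1}+\Delta_1:=\ini(K_{Y_1}+F),\qquad C^1_k:=\ini\Big(B'_k-\sum_im'_{k,i}F_i\Big).
$$
The $C^1_k$ need not be effective. We claim that
\begin{equation}\label{claim}
\Delta_1\geq0\qquad\text{and}\qquad C^1_k\geq-2|m'_k|\,\Delta_1.
\end{equation}
We prove this at the end. By \eqref{half} and \eqref{claim}, all the divisors $\Delta_1+\sum_{k\leq n}b_kC^1_k$ are effective. So are their crepant pull-backs to a terminal model $V\to V_1$. Passing to the limit we see that $\Theta(b)$ is effective on $V$.

{\em Step 5. Induction.}
Since $C_k^0\geq0$, there are finitely many prime divisors $G_j$ on $V$ outside of which all the $\ini(B_k)$ are effective and $\ini(K_Y)=K_V$. Let $C_k$ be $\ini(B_k)$ with the components $G_j$ removed. Then
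$$
\Theta(b)=\sum e_jG_j+\sum b_kC_k,\qquad e_j\geq0.
$$
By \eqref{sublc} this series satisfies the hypotheses of the theorem on $V\to T$. The induction hypothesis gives a constraint for it.

We restrict that constraint to the indices $k$, and add the constraints $(m_k)$ and $(\ord_{G_j}\ini(B_k))$. For an approximation satisfying all of these we have $\Theta(c^{(n)})=\sum e_jG_j+\sum c^{(n)}_kC_k$. Hence $(V,\Theta(c^{(n)}))$ is lc for $n\gg0$.

Fix such a family $c=c^{(n)}$ and set $D:=\sum c_kB_k$. We show that $(Y,D)$ is lc along $Z$. Choose a regular cone $\sigma$ with $\alpha$ in its interior, on which $v_\beta(B_k)=m_k\cdot\beta$ whenever $c_k\neq0$. Then $A(D;v_\beta)=0$ on $\sigma$. Let $Y_2$ be a log-resolution of $(Y,D)$ which is the toroidal modification given by $\sigma$ at the generic point of the centre $V_2$ of $v$. In the crepant pull-back $D_2$ of $D$, the $\rho$ components containing $V_2$ have coefficient one, and the others restrict to $\Theta(c)$. So $(Y_2,D_2)$ is lc near $V_2$.

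By \eqref{small} there is a primitive vector $\beta$ in the interior of $\sigma$ with $A_b(v_\beta)<1$. Write $v_\beta=\ord_E$. As in Step 4 there is a model $Y_E\to Y$ extracting only $E$; we take $Y_E=Y$ if $E$ is not exceptional. Since $Y$ is $\Q$-factorial, $E$ is the full preimage of $Z$. The crepant pull-back of $D$ to $Y_E$ is effective and contains $E$ with coefficient one. The centre of $E$ on $Y_2$ is $V_2$, so a common resolution of $Y_2$ and $Y_E$ shows that the pair induced on the normalisation of $E$ is lc. By Theorem \ref{thmMMP} e), the pair $(Y,D)$ is lc along $Z$.

{\em Proof of the claim.}
Let $G$ be a prime divisor of $V_1$, and localise $Y_1$ at the image of its generic point. By Theorem \ref{thmMMP} d) the morphism $V_1\to Y_1$ is unramified in codimension one. So there are regular functions $z'_1,\dots,z'_{N-\rho}$ on $Y_1$ whose differentials generate $\Omega_{V_1}$ at $G$. Let $x'_i$ be an equation of $rF_i$ for a suitable $r$, and set
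$$
\omega':=\frac{dx'_1}{x'_1}\wedge\dots\wedge\frac{dx'_\rho}{x'_\rho}\wedge dz',\qquad\mathcal J:=\dv\omega'+F.
$$
The divisor $\mathcal J$ is effective and does not contain the centre of $v$. The residue of $\omega'$ is a constant multiple of $d\bar z'$. Therefore $\ord_G\Delta_1=\ord_G\ini(\mathcal J)\geq0$.

Let $\xi_i$ be the derivation of $\C(Y)$ with $\xi_i(x'_j)=r\delta_{ij}x'_j$ and $\xi_i(z'_j)=0$. Up to a constant, $\xi_i(h)\omega'$ is obtained from $\omega'$ by replacing the $i$-th factor by $dh$. So, away from the $F_i$, applying $\xi_i$ to a function with poles bounded by $j\mathcal J$ gives a function with poles bounded by $(j+2)\mathcal J$.

Choose $l$ such that $m:=lm'_k$ is integral and $lB'_k=\dv g$, and set
$$
g':=\Big(\prod_i\xi_i(\xi_i-1)\cdots(\xi_i-m_i+1)\Big)g.
$$
At the generic point of the centre of $v$, the pair $(Y_1,F)$ is toroidal and simplicial. Adjoin $y_i:=(x'_i)^{1/r}$, normalise and complete. We obtain a power series ring in the $y_i$ over a field algebraic over $\C(z')$. In this ring $\ord_{F_i}=\ord_{y_i}$ and $\xi_i=y_i\partial/\partial y_i$, and $v$ is monomial with weights $\lambda_i$.

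The leading monomial of $g$ is $y^m$. Hence $g'=y^m\partial^mg/\partial y^m$ is $y^m$ times a unit, and its leading term is a constant multiple of that of $g$. It follows that
$$
\dv g'-\sum m_iF_i+2|m|\mathcal J
$$
is effective and does not contain the centre of $v$. Its restriction to $V_1$ is $lC^1_k+2|m|\ini(\mathcal J)$, which is therefore effective at $G$. This proves \eqref{claim}.
\end{proof}

\section{Endomorphisms of local rings}\label{sectlocal}

\subsection{The stable subring}

Let $X$ be normal, $f\colon X\to X$ finite and surjective, and $x$ a fixed point, not necessarily closed. Let $(\Lambda,\fm,\kappa)$ be the completion of a strict henselisation of $\cO_{X,x}$. It is a normal domain, faithfully flat over $\cO_{X,x}$. We extend the map on residue fields to an automorphism of $\kappa$. Then $\varphi$ extends to a finite injective local endomorphism of $\Lambda$. Set
$$
S:=\bigcap_n\varphi^n(\Lambda),\qquad P:=\{g\in\Lambda\mid\varphi^n(g)\to0\}.
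$$
These do not change if $f$ is replaced by an iterate.

\begin{lemma}\label{lemfitting}
We have $\Lambda=S\oplus P$. The ring $S\simeq\Lambda/P$ is a complete normal local domain with residue field $\kappa$, and $\varphi|_S$ is an automorphism. If $P=0$, then $f$ is \'etale at $x$.

More generally, let $M$ be a finite $\Lambda$-module with a $\varphi$-semilinear map $\Phi$. Then $M$ is the direct sum of its \emph{stable part} $\bigcap_n\Phi^n(M)$ and of $\{s\mid\Phi^n(s)\to0\}$.
\end{lemma}

\begin{proof}
This is Fitting's lemma. On $\Lambda/\fm^j$ the kernels of the $\varphi^n$ are stationary. For large $n$ the images are then nested local Artin rings with the same length and the same residue field $\kappa$, so they are stationary too. Thus $\Lambda/\fm^j$ is the direct sum of the stable image and the stable kernel, and we pass to the limit. The ring $S$ is normal because it is a direct summand of $\Lambda$. If $P=0$, then $\varphi(\fm)=\fm$, so $f$ is unramified at $x$ and hence \'etale there. For $M$ we argue in the same way with the $S$-modules of finite length $M/\fm^jM$.
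\end{proof}

We denote by $y\in X$ the fixed point given by the prime $P\cap\cO_{X,x}$.

We will use Swanson's theorem \cite{Swa00}, cf. \cite{HKV09}: for a prime $\fq$ of an excellent normal local domain there is an $h$ such that $\fq^{(hj)}\subset\fq^j$ for all $j$. It has the following consequence. Suppose that for each $j$, the $j$-th coefficient of the characteristic polynomial of $g$ with respect to $\varphi^n$ lies in $\fq^{(j)}$. Let $u$ be the order function of a local homomorphism to a discrete valuation ring. Then
\begin{equation}\label{swanson}
u(g)\geq\tfrac1{2h}\,u(\varphi^n(\fq)).
\end{equation}

\begin{lemma}\label{lemvertical}\
\begin{enumerate}
\item[a)] A neutral prime $\fq$ of $\Lambda$ is the radical of $(\fq\cap S)\Lambda$.
\item[b)] The generic point is the only neutral point of $X$ that specialises to $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) After iterating, $\varphi\colon\Lambda_\fq\to\Lambda_\fq$ is finite and \'etale. So \eqref{swanson} holds for all $g\in\fq$ and all $n$. By Lemma \ref{lemfitting} we have $\fq=(\fq\cap S)\oplus(\fq\cap P)$. Let $u$ be the order function along a curve in $V((\fq\cap S)\Lambda)$. Then $u(\varphi^n(\fq))\to\infty$, so $\fq$ vanishes on the curve. This proves a).

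b) Let $\fq\subset P\cap\cO_{X,x}$ be the prime of a neutral point. The ideal $\fq\Lambda$ is radical, and its minimal primes are neutral by Remark \ref{reminv}. One of them lies in $P$, so it is zero by a).
\end{proof}

\begin{lemma}\label{lemequi}
The ring $\Lambda$ is a finite extension of a power series ring $S[[t_1,\dots,t_e]]$.
\end{lemma}

\begin{proof}
It suffices to show that every minimal prime $\fp$ of $\fm_S\Lambda$ has height at least $\dim S$. Then $\dim\Lambda/\fm_S\Lambda=\dim\Lambda-\dim S$, and we take for the $t_i$ lifts of parameters of this quotient. We may assume $\fp\neq\fm$. Since $\varphi(\fm_S)=\fm_S$, we may also assume that $V(\fp)$ is totally invariant. Let $\Lambda'$ be the normalisation of $\Lambda/\fp$, and $\mathbb F\supset\kappa=S/\fm_S$ its fraction field. As $\fm=\fm_S\oplus P$, the iterates of $\varphi$ tend to zero on the maximal ideal of $\Lambda'$.

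{\em Step 1. If $U\subset\mathbb F$ is a finite-dimensional $\kappa$-subspace with $\varphi(U)=\theta U$ for some $\theta\in\mathbb F$, then $\dim U\leq1$.}
We may assume $U\subset\Lambda'$. Suppose that some ratio $\gamma$ of two elements of $U$ is not in $\kappa$. If $\gamma\in\Lambda'$, replace it by $1/(\gamma-\gamma_0)$, where $\gamma_0\in\kappa$ is its residue class. So $\gamma$ has a pole along a prime divisor $G$.

Now $\varphi^n(\gamma)$ is again a ratio of elements of $U$, and its denominator $g_n$ satisfies $\dv g_n\geq(f^n)^*G$. Let $u$ be a discrete valuation of $\mathbb F$ centred at the maximal ideal. Applying \eqref{swanson} to the prime of $G$ in $\Lambda'$ gives $u(g_n)\to\infty$. But $u$ takes only finitely many values on $U\setminus\{0\}$, a contradiction.

{\em Step 2. Conclusion.}
The ideal $I_j:=S\cap\fp^{(j)}$ has finite colength and contains $\varphi(I_j)$, so $\varphi(I_j)=I_j$. Hence $\varphi$ is bijective on $U_j:=I_j/I_{j+1}$. Let $\mathcal K$ be the kernel of
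$$
U_j\otimes_\kappa\mathbb F\longrightarrow\fp^j\Lambda_\fp/\fp^{j+1}\Lambda_\fp.
$$
The map $\varphi\otimes\varphi$ sends a basis of $\mathcal K$ to a basis of $\mathcal K$. So Step 1 applies to the $\kappa$-span of the Pl\"ucker coordinates of $\mathcal K$, and shows that $\mathcal K$ is defined over $\kappa$. Since $\mathcal K\cap U_j=0$, we get $\mathcal K=0$.

Therefore $S/I_j$ has length $O(j^{\operatorname{ht}\fp})$. By Swanson's theorem and the retraction $\Lambda\to S$ we have $I_{hj}\subset S\cap\fm^j=\fm_S^j$. Thus $\dim S\leq\operatorname{ht}\fp$.
\end{proof}

Let $\Omega^N_x$ be the $\cO_{X,x}$-module of rational forms generated by the $dg_1\wedge\dots\wedge dg_N$ with $g_i\in\cO_{X,x}$.

\begin{lemma}\label{lemforms}
If $f$ is not \'etale at $x$, then $\varphi^n(\Omega^N_x)\subset\fm_x\Omega^N_x$ for some $n$.
\end{lemma}

\begin{proof}
The differential extends to a continuous derivation $\Lambda\to\Omega_{X/\C}\otimes\Lambda$ commuting with $\varphi$. The torsion-free module $\Omega^N_x\otimes\Lambda$ is generated by forms $dg_1\wedge\dots\wedge dg_N$ with $g_i\in S\cup P$. If some $g_i$ lies in $P$, the images of this form under $\varphi^n$ tend to zero.

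The ring $S$ is finite over a power series ring in $\dim S$ variables over a coefficient field containing $\C$. So $dS$ spans a module of rank at most $\dim S+\operatorname{trdeg}_\C\kappa$. This is less than $N$, because $P\neq0$. Hence the forms with all $g_i\in S$ vanish. We conclude by faithful flatness.
\end{proof}

\subsection{Invariant divisor classes}

For the rest of this section we suppose that $X=\Spec\cO_{X,x}$.

\begin{proposition}\label{propinvariant}
Let $L$ be a Weil divisor on $X$ which is Cartier at $y$ and satisfies $f^*L=L+\dv\theta$. Define $\Phi$ on $\cO_X(jL)$ by $\Phi(s):=\theta^j\varphi(s)$. Then for every sufficiently divisible $q>0$ we have
$$
w\big(\Phi^n(\cO_X(qL))\big)\leq q\,w(\cO_X(L))
$$
for all $n$ and all divisorial valuations $w$ on $X$.
\end{proposition}

\begin{proof}
We work on $\Spec\Lambda$ and keep the notation $L$. By Lemma \ref{lemequi} the morphism $p\colon\Spec\Lambda\to W:=\Spec S$ is a finite surjective morphism followed by a faithfully flat one. So Weil divisors can be pulled back by $p$.

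As $L$ is Cartier at $y$, there are $s^\pm\in\cO(\pm L)$ with $s^+s^-\notin P$. Neither $\Phi^n(s^+)$ nor $\Phi^n(s^-)$ tends to zero. By Lemma \ref{lemfitting} there are nonzero stable elements $\sigma\in\cO(L)$ and $\sigma^-\in\cO(-L)$. Both $\sigma\sigma^-$ and $\Phi(\sigma)\sigma^-$ lie in $S$, so $\Phi(\sigma)\in\sigma\Frac S$. It follows that
$$
M_j:=\cO(jL)\cap\sigma^j\Frac S
$$
satisfies $\Phi(M_j)=M_j$.

Let $\Xi$ be the minimum of the effective divisors $L+\dv s$ with $0\neq s\in M_1$. Then $L+\dv\sigma-\Xi$ is a pull-back from $W$. Moreover $f^*\Xi=\Xi$, so the components of $\Xi$ are neutral. By Lemma \ref{lemvertical} a), each of them is the full preimage of a prime divisor of $W$. Hence
$$
L+\dv\sigma=p^*L_W
$$
for a $\Q$-divisor $L_W$ on $W$.

Let $r$ be the degree of $\Lambda$ over $S[[t]]$, and let $s\in\cO(L)$. Since $\dv(s/\sigma)\geq-p^*L_W$, the $j$-th coefficient of the characteristic polynomial of $s/\sigma$ over $S[[t]]$ lies in $\cO_W(\lfloor jL_W\rfloor)S[[t]]$. We have $\sigma^j\cO_W(\lfloor jL_W\rfloor)\subset M_j$. So $s$ satisfies a monic equation of degree $r$ whose $j$-th coefficient lies in $M_j\Lambda$.

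If $r!$ divides $q$, it follows that $s^q$ is integral over the fractional ideal
$$
M_q\Lambda=\Phi^n(M_q)\Lambda\subset\Phi^n(\cO_X(qL))\Lambda.
$$
For $s\in\cO_X(L)$ the integral dependence on the last ideal descends to $X$ by faithful flatness. This gives the inequality.
\end{proof}

\subsection{Preimages of valuations}

Let $\hat A(v)$ be the minimum of $\wt_\omega(v)$ over $\omega\in\Omega^N_x$. This is the Mather log-discrepancy \cite{dFEI08}. Since $\varphi$ preserves $\Omega^N_x$, we have $\hat A(w)\leq\hat A(f_*w)$. We also have $\hat A\geq A_{X'}$ for a resolution $X'$, so $w(\fa)\leq C_\fa\hat A(w)$ for every nonzero ideal $\fa$. Thus, for a fixed divisorial valuation $v$,
\begin{equation}\label{bounded}
\text{the functions $\hat A$, $\fa$ and $\wt_\omega$ are bounded on the iterated preimages of $v$.}
\end{equation}

The next proof adapts the description of invariant measures on Noetherian spaces due to Favre and Gignac, cf. \cite{Gig14}.

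\begin{proposition}\label{propdecay}
Let $v$ be a divisorial valuation on $X$, and let $F\subsetneq X$ be closed. Suppose that there is no neutral point $z\in F$ such that a point of the orbit of $z$ specialises to the centre of $v$. Then
$$
\lim_{n\to\infty}\frac1n\sum_{k<n}\tau^kI_F(v)=0.
$$
\end{proposition}

\begin{proof}
Fix a non-principal ultrafilter. For a function $\psi$ that is bounded on the iterated preimages of $v$, let $\langle\psi\rangle$ be the limit of $\frac1n\sum_{k<n}\tau^k\psi(v)$ along it. Then $\langle\tau\psi\rangle=\langle\psi\rangle=\langle\psi\circ f_*\rangle$. We have to show that $\langle I_F\rangle=0$.

For a closed set $Z\subsetneq X$ put
$$
\nu(Z):=\lim_{\eps\to0}\big\langle\mathbf 1_{\{w(I_Z)>\eps\}}\big\rangle\in[0,1].
$$
Here $I_Z$ can be replaced by any ideal with the same radical. By \eqref{bounded}, we have $\nu(Z)>0$ if and only if $\langle I_Z\rangle>0$. The function $\nu$ is monotone and satisfies
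$$
\nu(Z\cup Z')+\nu(Z\cap Z')=\nu(Z)+\nu(Z'),\qquad\nu(f^{-1}(Z))=\nu(Z).
$$
In particular $\nu(f(Z))\geq\nu(Z)$. If $Z$ is irreducible and $Z'$ is a component of $f^{-1}(Z)$, the norm maps $I_{Z'}$ into $I_Z$, so $\tau I_{Z'}\geq\frac1dI_Z$. Thus $\nu(Z)>0$ implies $\nu(Z')>0$.

Call $Z$ an atom if it is minimal among the closed sets with $\nu(Z)>0$. Atoms are irreducible and their masses add up to at most one. By the preceding remarks, the image of an atom is an atom, and so are the components of its preimage. The mass of an atom is the sum of the masses of these components.

The mass does not decrease along the forward orbit of an atom, so this orbit is finite. On the cycle where it ends the masses are equal, so the cycle is totally invariant. Hence every atom is totally invariant under an iterate.

Suppose that $\langle I_F\rangle>0$, and choose an atom $Z=V(\fp)\subset F$. Some iterated preimage of $v$ is centred in $Z$, so $v$ is centred in some $f^k(Z)$. By hypothesis $\fp$ is not neutral. Lemma \ref{lemforms}, applied at $\fp$ to an iterate, gives $n$ and $s\notin\fp$ with $s\,\varphi^n(\Omega^N_x)\subset\fp\,\Omega^N_x$. The non-negative function $\psi:=\hat A\circ f^n_*-\hat A$ therefore satisfies
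$$
w(\fp)\leq\psi(w)+w(\fp+(s)).
$$
We have $\langle\psi\rangle=0$, and $\langle\fp+(s)\rangle=0$ by minimality. So $\langle\fp\rangle=0$, a contradiction.
\end{proof}

\section{Proofs of the main results}

In the next proposition $X$ is a normal local scheme, $f\colon X\to X$ is finite and surjective, and $\Delta$ is a boundary with $R_\Delta\geq0$. As before we write $K=K_X+\Delta$.

\begin{proposition}\label{propboundary}
Let $x'\in X$ be a point of codimension at least two, and set $T:=\Spec\cO_{X,x'}$. Let $D$ be a $\Q$-divisor with $f^*(K+D)\sim_\Q K+D$, and let $\mathfrak L:=|-(K+D)|_m$ for some $m$. Let $F\subsetneq X$ be a closed set containing $\supp D$. Suppose that
\begin{enumerate}
\item[a)] $F$ contains no neutral point whose orbit meets $T$;
\item[b)] $\max_{\Gamma\in\mathfrak L}A(\Delta+D_n+\Gamma;v)\geq-C\,\tau^nI_F(v)$ for all $n$ and $v$.
\end{enumerate}
Then there are $\Gamma\in\mathfrak L$ and a polynomial $Q$ with non-negative rational coefficients such that $K+\Gamma+Q(\tau)R_\Delta$ is $\Q$-Cartier at $x'$ and $(X,\Delta+\Gamma+Q(\tau)R_\Delta)$ is lc at $x'$.
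\end{proposition}

Condition b) makes sense because $K+D_n+\Gamma\sim_\Q0$ by \eqref{telescope}.

\begin{proof}
Let $Y\to T$ be a terminal model with exceptional divisors $E_i$. Let $Y'\to Y$ be a log-resolution as in Lemma \ref{lemdegree}, and let $\mathcal E$ be the set of exceptional divisors of $Y'\to T$. For a $\Q$-divisor $G$ on $X$, let $G_Y$ and $G_{Y'}$ be the strict transforms of $G|_T$. Write $G=G^+-G^-$ and set $|G|:=\deg G^+_{Y'}+\deg G^-_{Y'}$. The difference between $G_{Y'}$ and the pull-back of $G_Y$ depends linearly on the class of $G_{Y'}$. So Lemma \ref{lemdegree} gives
\begin{equation}\label{size}
\|G_Y\|\leq C|G|\qquad\text{and}\qquad|v(G_Y)|\leq C_v|G|.
\end{equation}

{\em Step 1. Convergence.}
For a $\Q$-principal divisor $\Pi$ we have $\deg\Pi_{Y'}=-\sum_{E\in\mathcal E}\ord_E(\Pi)\deg E$. Let $G$ be effective and $\fa:=\cO_X(-\lceil G\rceil)$. For a given $n$ and a general $g\in\fa$ we have
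\begin{equation}\label{dominate}
\tau^nG\leq\tau^n\dv g,\qquad\ord_E(\tau^n\dv g)=\tau^n\fa(\ord_E)\quad\text{for } E\in\mathcal E.
\end{equation}
Hence
\begin{equation}\label{sizebound}
|\tau^nG|\leq C\sum_{E\in\mathcal E}\tau^n\fa(\ord_E).
\end{equation}
By \eqref{bounded} this is bounded in $n$. By \eqref{telescope} we have $\sum_{k=1}^n\tau^kR_\Delta=\tau^nK-K+\Pi_n$, and the numbers $\ord_E\Pi_n$ are bounded by \eqref{bounded}. Therefore $\sum_k|\tau^kR_\Delta|<\infty$.

{\em Step 2. An infinite boundary.}
A general $\Gamma\in\mathfrak L$ attains the maximum in b) at every $E_i$, for all $n$. For such a $\Gamma$ the crepant pull-back of $\Delta+D_n+\Gamma$ to $Y$ is
$$
\Delta_Y+\Gamma_Y+\sum_{k=1}^n(\tau^kR_\Delta)_Y+(\tau^nD)_Y+\sum e_{i,n}E_i,
$$
with $e_{i,n}$ independent of $\Gamma$.

Let $v$ be a divisorial valuation on $T$. By a) and Proposition \ref{propdecay} there is a sequence $n\to\infty$ along which $\tau^nI_F$ tends to zero at $v$ and at all $E\in\mathcal E$. Along it $|\tau^nD|\to0$ by \eqref{sizebound}. The classes of the $E_i$ are linearly independent. So by \eqref{size} the $e_{i,n}$ converge to the unique real numbers $e_i$ such that
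$$
B:=\Delta_Y+\Gamma_Y+\sum_{k\geq1}(\tau^kR_\Delta)_Y+\sum e_iE_i
$$
satisfies $K_Y+B\equiv_T0$. In particular the $e_i$ do not depend on $v$.

Choose $g$ as in \eqref{dominate} for $G=D^-$. Adding $\tau^n\dv g$ makes $\Delta+D_n+\Gamma$ effective, and changes $e_{i,n}$ by an amount tending to zero. Thus $e_i\geq0$ by Theorem \ref{thmMMP} a).

If $\Gamma$ also attains the maximum at $v$, the limit of b) gives $A_Y(v)\geq v(B)$. So every partial sum of $B$ is lc when $\Gamma_Y$ is read as $\frac1m$ times a linear system. By Bertini's theorem each partial sum is lc for general $\Gamma$. Hence all of them are lc for very general $\Gamma$.

{\em Step 3. A finite boundary.}
Apply Theorem \ref{thmconstraint} to $B$, adding constraints that fix the numerical class and the coefficients of $\Delta_Y$ and $\Gamma_Y$. We obtain a finite sum
$$
B'=\Delta_Y+\Gamma_Y+\sum c_k(\tau^kR_\Delta)_Y+\sum e'_iE_i,\qquad c_k,e'_i\geq0,
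$$
such that $(Y,B')$ is lc and $K_Y+B'\equiv_T0$. These conditions define a rational polyhedron, so we can take the coefficients rational. Then $K_Y+B'\sim_{\Q,T}0$ by Theorem \ref{thmMMP} g). The push-forward of $B'$ is the required boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlocal}]
We may assume $\dim X\geq2$. Let $x$ be the closed point, and let $y$ be the fixed point associated with it in Section \ref{sectlocal}.

{\em Step 1. Decomposing the canonical class.}
Let $\bar X$ be a smooth projective model of $\C(X)$ on which all the prime divisors of $X$ appear. The map $\Pic(\bar X)\to\Cl(X)$ is surjective and commutes with pull-back by the rational map $f$. This pull-back acts on $\Pic^0(\bar X)$ as an endomorphism of an abelian variety, and the N\'eron--Severi group is finitely generated. So a nonzero polynomial in $f^*$ kills $\Cl(X)_\Q$.

Thus $\Q[f^*]K\subset\Cl(X)_\Q$ has finite dimension. On this space $\tau$ is the inverse of $f^*$, and each of the two operators is a polynomial in the other. By \eqref{ramif} we have $R_\Delta\sim(1-f^*)K$, so
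$$
\mathcal H:=(1-f^*)\Q[f^*]K=\Q[\tau]R_\Delta.
$$
By Lemma \ref{lemavoid}, every class in $\mathcal H$ has a representative whose support contains no neutral point. Let $K_1$ be the component of $K$ in the generalised eigenspace of $f^*$ for the eigenvalue $1$. Then $K_1-K\in\mathcal H$.

{\em Step 2. The class $K_1$ is $\Q$-Cartier at $y$.}
We may assume that $y$ has codimension at least two. Apply Proposition \ref{propboundary} with $x'=y$ and $D=-K$, and with $F$ the union of $\supp K$, $\supp\Delta$ and the singular locus. Condition a) holds by Lemma \ref{lemvertical} b). Condition b) holds by \eqref{lower} and \eqref{average}. The members of $\mathfrak L$ are $\Q$-principal, so the class
$$
K+Q(\tau)R_\Delta=\big(1+Q(\tau)(1-f^*)\big)K
$$
is $\Q$-Cartier at $y$. The operator in brackets is invertible on the generalised eigenspace for $1$. So $K_1$ is obtained from this class by applying a polynomial in $f^*$. Since $f(y)=y$, the classes that are $\Q$-Cartier at $y$ are preserved by $f^*$.

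{\em Step 3. We have $f^*K_1=K_1$.}
Otherwise there is a $j\geq1$ such that $(1-f^*)^jK_1$ is nonzero and fixed by $f^*$. This class lies in $\mathcal H$ and is $\Q$-Cartier at $y$. Represent a multiple of it by a Weil divisor $L$ as in Proposition \ref{propinvariant}, whose support contains no neutral point. For sufficiently divisible $q$ consider the ideals
$$
\fa:=\cO_X(L)\cO_X(-L),\qquad\fb:=\cO_X(qL)\cO_X(-qL).
$$
Proposition \ref{propinvariant}, applied to $L$ and $-L$, gives $w(\varphi^n(\fb))\leq q\,w(\fa)$. Hence $v(\fb)\leq q\,\tau^n\fa(v)$ for all $v$ and $n$. As $V(\fa)\subset\supp L$, Proposition \ref{propdecay} shows that $v(\fb)=0$ for all $v$. So $\fb$ is the unit ideal and $qL$ is principal, a contradiction.

{\em Step 4. Conclusion.}
Choose a $\Q$-divisor $D$ in the class $K_1-K$ whose support contains no neutral point. Since $f$ is not \'etale, $x$ is not neutral. So $F:=\supp D\cup\{x\}$ satisfies condition a) of Proposition \ref{propboundary} for $x'=x$.

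For sufficiently divisible $l$ the divisor $L:=-l(K+D)$ satisfies the hypotheses of Proposition \ref{propinvariant}. Outside $F$ it equals $-lK$, and $(X,\Delta)$ is of lc type there. By Remark \ref{remtype} we may assume that $(X,\Delta+D+\Gamma_0)$ is lc outside $F$ for some $\Gamma_0=\frac1l(L+\dv s_0)$ with $s_0\in\cO_X(L)$. Let $q$ be given by Proposition \ref{propinvariant}, and set $\mathfrak L:=|-(K+D)|_{ql}$.

Fix $v$. Choose $s\in\cO_X(qL)$ with $v(s)$ minimal, and set $\Gamma:=\frac1{ql}(qL+\dv s)\in\mathfrak L$. If $f^n_*w=v$, then
$$
w\big((f^n)^*\Gamma-\Gamma_0\big)=\tfrac1{ql}\Big(w\big(\Phi^n(\cO_X(qL))\big)-q\,w(s_0)\Big)\leq0.
$$
Averaging over these $w$ gives $v(\Gamma-\tau^n\Gamma_0)\leq0$. By \eqref{average} and \eqref{lower} we obtain
\begin{align*}
A(\Delta+D_n+\Gamma;v)&\geq A(\Delta+D_n+\tau^n\Gamma_0;v)\\
&=\big(\tau^nA(\Delta+D+\Gamma_0;\cdot)\big)(v)\geq-C\,\tau^nI_F(v).
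\end{align*}
This is condition b). By Proposition \ref{propboundary} the pair $(X,\Delta)$ is of lc type at $x$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmpair} and \ref{thmmain}]
By Lemma \ref{leminv} and Remark \ref{reminv}, the component $Z$ is totally invariant under some iterate $f^p$. Let $z$ be its generic point. Then $f^p$ induces a finite surjective self-map of $\Spec\cO_{X,z}$. The pair $(X,\Delta)$ is of lc type on the punctured spectrum but not at $z$. So $f^p$ is \'etale at $z$ by Theorem \ref{thmlocal}.

Thus $z$ is neutral. In particular $f$ is \'etale at $z$ and $\deg(f^p|_Z)=\deg(f^p)$. By Lemma \ref{lemavoid} we have $Z\not\subset\supp R_\Delta$. Taking $\Delta=0$ gives Theorem \ref{thmmain}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormain}]
a) Some iterate of $\varphi$ maps $\fm_x$ into $\fm_x^2$, so $y=x$ in the notation of Section \ref{sectlocal}. The generic points of $\Nlc^*(X)$ are neutral by Theorem \ref{thmmain}. By Lemma \ref{lemvertical} b) none of them specialises to $x$.

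b) Let $Z$ be a component of dimension $k$. Both sides of the inequality are multiplicative under iteration, so we may assume $f(Z)=Z$ and $\deg(f|_Z)=\deg(f)$. Let $H$ be ample. For large $l$, the variety $Z$ is a component of a complete intersection of $N-k$ members of $|lH|$. Hence
$$
\deg(f)^n\,H^k\cdot Z=((f^n)^*H)^k\cdot Z\leq l^{N-k}\,((f^n)^*H)^k\cdot H^{N-k},
$$
and $\deg(f)\leq\lambda_k(f)$. If $f^*H\sim qH$ with $q>1$, then $\lambda_k(f)=q^k<q^N=\deg(f)$ for all $k<N$, so there is no such component.
\end{proof}

\end{document}
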